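\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\ub}{\mathbf{b}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}

\begin{document}

\title[A short proof of Roy's bound]
{A short proof of Roy's bound for simultaneous approximation to a
real number, its square, and its cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy showed that, if $1,\xi,\xi^2,\xi^3$ are linearly independent over
$\bQ$, then $(\xi,\xi^2,\xi^3)$ has uniform exponent of simultaneous
rational approximation at most
$(2+\sqrt{5}-\sqrt{7+2\sqrt{5}})/2\cong 0.4245$. We give a short and
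self-contained proof of his theorem, including its assertion about
the limit case. An elementary lemma on linear forms takes the place
of the theory of heights of subspaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In 1969, H.~Davenport and W.~M.~Schmidt \cite{DS} found that a real
number $\xi$ is well approximated by algebraic integers of degree at
most $n+1$ whenever its first $n$ powers are not uniformly too well
approximated by fractions with a common denominator. This led them
to look for upper bounds for the exponent of the latter problem. For
$n=3$, they obtained $1/2$. Their bounds for larger $n$ have been
improved by several authors, among them M.~Laurent \cite{La},
D.~Badziahin \cite{Ba}, and A.~Po\"els and D.~Roy \cite{PR}. For
$n=3$, Roy \cite{Ra} replaced $1/2$ by
\[
 \lambda_3=\frac12\Big(2+\sqrt5-\sqrt{7+2\sqrt5}\Big)\cong 0.4245,
\]
in the following precise form.

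\begin{mainthm}[Roy]
Let $\xi$ be a real number with $[\bQ(\xi):\bQ]>3$. Assume that
$c>0$ and $\lambda>0$ are such that the system
\begin{equation}
 \label{eq:main}
 |x_0|\le X,\qquad \max_{1\le k\le 3}|x_0\xi^k-x_k|\le cX^{-\lambda}
\end{equation}
has a solution in $\bZ^4\setminus\{0\}$ for every large enough $X$.
Then $\lambda\le\lambda_3$. In the case $\lambda=\lambda_3$, we have
$c\ge c_0$ for some $c_0>0$ which depends on $\xi$ alone.
\end{mainthm}

Roy later excluded the case $\lambda=\lambda_3$ by a long additional
argument \cite{Rb}, which we do not consider here. That paper
reworks the last step of the proof of the theorem, and quotes the
earlier steps from \cite{Ra}.

The purpose of this note is to give a simpler proof of the theorem.
We keep from \cite{Ra} the planes $V_i$, the hyperplanes $U_i$ and
the points $C_{i,j}$ (the latter are implicit in \cite{DS}), as well
as the plan of looking for a configuration $U_g=U_i\neq U_j$. The
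simplification has two sources.

First, we follow a single integral linear form along the sequence of
minimal points, and bound its norm from below where it starts or
stops vanishing (Lemma \ref{lemma:form}). This device goes back to
Laurent \cite{La}. It occurs once in \cite[Proposition 5.2]{Ra}, and
Badziahin states it in general in \cite[Proposition 3]{Ba}, where he
combines it with results of \cite{Ra} to lower $\lambda_3$ for
numbers whose irrationality exponent is close to $2$. We observe
that it supplies every lower bound that is needed for the subspaces
$V_i$ and $U_i$. In this way we dispense with Schmidt's inequality
for the heights of a sum and an intersection, with the description of
the lattices spanned by two consecutive minimal points
\cite[Lemma 3.1]{Ra}, with the irrationality measure of
\cite[Lemma 2.2]{Ra}, and with the bound $\lambda\le 1/2$.

Second, we replace the points $C_{i,j}$ by primitive points. A single
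substitution then does the work of the index estimate, the two-case
optimization and the auxiliary quartic exponent of \cite[Lemmas 4.2
and 6.1, Proposition 6.2]{Ra}. Apart from standard linear algebra,
everything that we use is proved below.

\section{First reductions}
\label{sec:first}

If the hypothesis of the theorem holds for some $\lambda>\lambda_3$,
then it holds for $\lambda_3$ with every constant $c>0$. So the
second assertion implies the first. We therefore assume that the
hypothesis holds with $\lambda=\lambda_3$ and $c\le 1$, and we show
that $c\gg 1$. All implied constants depend only on $\xi$, while the
meaning of a \emph{large} index may depend on $c$ as well. Put
\[
 \theta=\frac{1-\lambda}{\lambda}
 \et
 \delta=\theta-\frac1\theta=\frac{1-2\lambda}{\lambda(1-\lambda)}.
\]
As $\lambda_3$ is a root of $T^2-(1+2\gamma)T+\gamma$, where
$\gamma=(1+\sqrt5)/2$, we have $\delta=1/\gamma$. Hence
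\begin{equation}
 \label{eq:theta}
 \delta+\delta^2=1 \et 1<\theta<1.356.
\end{equation}

We write $\|\cdot\|$ for the maximum norm, exterior products being
identified with their lists of Grassmann coordinates. An integral
point is \emph{primitive} if its coordinates are coprime. For
$\ux=(x_0,\dots,x_n)$, we set
\[
 \ux^-=(x_0,\dots,x_{n-1}),\quad
 \ux^+=(x_1,\dots,x_n),\quad
 L(\ux)=\max_{1\le k\le n}|x_0\xi^k-x_k|.
\]

For $X\ge1$, let $\psi(X)$ be the least value of $L(\ux)$ over the
points $\ux\in\bZ^4$ with $1\le x_0\le X$. When $X$ is large, a
non-zero solution of \eqref{eq:main} has $x_0\ne0$, and so
$0<\psi(X)\le cX^{-\lambda}$. Let $X_1<X_2<\cdots$ be the integers at
which the step function $\psi$ drops. For each $i$, choose a
\emph{minimal point} $\ux_i\in\bZ^4$, that is, a point with first
coordinate $X_i$ for which $L_i:=L(\ux_i)$ equals $\psi(X_i)$. These
points are primitive, hence pairwise linearly independent, and $L_i$
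decreases to $0$. Put $Y_i=X_i^\lambda$. Since $\psi=L_i$ on
$[X_i,X_{i+1})$, we have, after discarding finitely many terms,
\begin{equation}
 \label{eq:basic}
 X_i=Y_i^{1+\theta} \et L_i\le cY_{i+1}^{-1}\le Y_{i+1}^{-1}.
\end{equation}
We use \eqref{eq:basic} freely from now on.

Let $i_1\le\dots\le i_r$, and suppose either that $\uy_k=\ux_{i_k}$
for all $k$, or that $\uy_k\in\{\ux_{i_k}^-,\ux_{i_k}^+\}$ for all
$k$. Each $\uy_k$ is the sum of a vector of norm $\ll X_{i_k}$
parallel to $(1,\xi,\xi^2,\dots)$ and of a vector of norm
$\ll L_{i_k}$. In the expansion of $\uy_1\wedge\dots\wedge\uy_r$, the
terms with two factors of the first kind vanish. As $X_i/L_i$ is
increasing and at least $1$, this gives the usual estimate
\begin{equation}
 \label{eq:wedge}
 \|\uy_1\wedge\dots\wedge\uy_r\|\ll L_{i_1}\cdots L_{i_{r-1}}X_{i_r}.
\end{equation}

\begin{lemma}
\label{lemma:form}
Let $\ua$ be a non-zero point of $\bZ^4$.
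\begin{itemize}
\item[(i)] There are only finitely many $i$ with $\ua\cdot\ux_i=0$.
\item[(ii)] If $\ua\cdot\ux_i=0$ and $\ua\cdot\ux_{i-1}\neq0$, then
 $Y_i\ll\|\ua\|$.
\item[(iii)] If $\ua\cdot\ux_i=0$ and $\ua\cdot\ux_{i+1}\neq0$, then
 $Y_i^{1+\theta}\ll c\,\|\ua\|\,Y_{i+1}^\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
The number $\eta=\ua\cdot(1,\xi,\xi^2,\xi^3)$ is not zero, and
$|\ua\cdot\ux_k-X_k\eta|\le3\|\ua\|L_k$ for each $k$. So
$\ua\cdot\ux_i=0$ implies $|\eta|\le 3\|\ua\|L_i/X_i$, which proves
(i). If moreover the integer $\ua\cdot\ux_k$ is not zero, then
\[
 1\le 3\|\ua\|\,(L_k+X_kL_i/X_i).
\]
The sum in parentheses is at most $2L_{i-1}\le 2Y_i^{-1}$ for
$k=i-1$, and at most
$2X_{i+1}L_i/X_i\le 2cY_{i+1}^\theta Y_i^{-1-\theta}$ for $k=i+1$.
\end{proof}

\section{A sequence of planes in $\bR^3$}
\label{sec:V}

Let $V_i$ be the subspace of $\bR^3$ spanned by $\ux_i^-$ and
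$\ux_i^+$. The next statement corresponds to \cite[Lemma 2.3 and
\S5]{Ra}, and the use of $\ua\wedge\ub$ in its proof comes from
there.

\begin{proposition}
\label{prop:V}
For each large $i$, we have $\dim V_i=2$, $V_i\neq V_{i+1}$ and
\begin{equation}
 \label{eq:growth}
 Y_{i+1}\ll Y_i^\theta.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $u\ux_i^+=v\ux_i^-$ for coprime integers $u$ and $v$. The
three linear equations $u\ux^+=v\ux^-$ define the line spanned by the
primitive point $(u^3,u^2v,uv^2,v^3)$. So this point is $\pm\ux_i$,
and one of the equations fails at $\ux_{i-1}$. By Lemma
\ref{lemma:form}(ii), we get
$X_i^\lambda\ll\max\{|u|,|v|\}\ll X_i^{1/3}$. As $\lambda>1/3$, this
bounds $i$. Thus $\dim V_i=2$ for large $i$.

For such $i$, let $(p,q,r)$ be a primitive point orthogonal to $V_i$,
and let $N$ be its norm. Put $\ua=(p,q,r,0)$ and $\ub=(0,p,q,r)$. For
large $k$, we have $V_k=V_i$ if and only if
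$\ua\cdot\ux_k=\ub\cdot\ux_k=0$. By Lemma \ref{lemma:form}(i), there
are therefore arbitrarily large $i$ with $V_{i-1}\neq V_i$. By
induction, it suffices to show that each large $i$ with this property
satisfies \eqref{eq:growth} and $V_i\neq V_{i+1}$.

Since $V_{i-1}\neq V_i$, Lemma \ref{lemma:form}(ii) applies to $\ua$
or to $\ub$. It gives
\[
 Y_i\ll N\le\|\ux_i^-\wedge\ux_i^+\|\ll X_iL_i
 \le Y_i^{1+\theta}Y_{i+1}^{-1},
\]
which proves \eqref{eq:growth}. Suppose that $V_i=V_{i+1}$. Then the
planes $\langle\ux_i,\ux_{i+1}\rangle_\bR$ and
$\langle\ua,\ub\rangle_\bR$ are orthogonal complements in $\bR^4$. So,
up to the order and signs of its coordinates, the non-zero integral
point $\ux_i\wedge\ux_{i+1}$ is proportional to
\[
 \ua\wedge\ub=(p^2,\ pq,\ pr,\ q^2-pr,\ qr,\ r^2).
\]
The latter point is primitive and has norm at least $N^2/2$. Hence
\[
 Y_i^2\ll N^2\ll\|\ux_i\wedge\ux_{i+1}\|\ll L_iX_{i+1}
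 \le Y_{i+1}^\theta\ll Y_i^{\theta^2}.
\]
As $\theta^2<2$, this is impossible for large $i$.
\end{proof}

\section{A sequence of hyperplanes in $\bR^4$}
\label{sec:U}

Let $I$ be the set of all $i\ge2$ for which
\[
 U_i=\langle\ux_{i-1},\ux_i,\ux_{i+1}\rangle_\bR
\]
has dimension $3$. This set is infinite, since otherwise one rational
plane would contain all but finitely many minimal points, contrary to
Lemma \ref{lemma:form}(i). For $i\in I$, let $\ua_i$ be a primitive
point orthogonal to $U_i$. Its norm $H_i$ depends only on $U_i$. For
large $i\in I$, the estimates \eqref{eq:wedge} and \eqref{eq:growth}
give
\begin{equation}
 \label{eq:H}
 H_i\le\|\ux_{i-1}\wedge\ux_i\wedge\ux_{i+1}\|
 \ll Y_i^{-1}Y_{i+1}^\theta\ll Y_{i+1}^\delta.
\end{equation}

\begin{lemma}
\label{lemma:U}
Let $i<j$ be consecutive in $I$. Then $\ux_i,\dots,\ux_j$ span a
plane. If $U_i\neq U_j$, we have
\[
 Y_i\ll H_j \et Y_j^{1+\theta}\ll c\,H_iY_{j+1}^\theta.
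\]
\end{lemma}

\begin{proof}
For $i<k<j$, the point $\ux_{k+1}$ is a linear combination of
$\ux_{k-1}$ and $\ux_k$. So $\ux_i,\dots,\ux_j$ span a plane $W$, and
we have $U_i=W+\bR\ux_{i-1}$ and $U_j=W+\bR\ux_{j+1}$. If
$U_i\neq U_j$, then $U_j$ contains $\ux_i$ but not $\ux_{i-1}$, while
$U_i$ contains $\ux_j$ but not $\ux_{j+1}$. It remains to apply Lemma
\ref{lemma:form}(ii) to $\ua_j$ at the index $i$, and Lemma
\ref{lemma:form}(iii) to $\ua_i$ at the index $j$.
\end{proof}

\section{A sequence of primitive points in $\bZ^2$}
\label{sec:A}

For any indices $i$ and $k$, put
\[
 C_{i,k}=\big(\det(\ux_i^-,\ux_i^+,\ux_k^-),\
              \det(\ux_i^-,\ux_i^+,\ux_k^+)\big)\in\bZ^2.
\]
When $i$ is large, $V_i$ and $V_{i+1}$ are distinct planes, and so
$C_{i,i+1}\neq0$. We then choose a primitive point $A_i\in\bZ^2$
proportional to $C_{i,i+1}$.

\begin{lemma}
\label{lemma:A}
If $i<j$ are large and consecutive in $I$, then
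\[
 \|A_i\|\ll Y_{i+1}^{\theta-1}
 \et
 L(A_i)\ll Y_i^{1+\theta}Y_{i+1}^{-1}Y_{j+1}^{-1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:wedge}, we have
$\|A_i\|\le\|C_{i,i+1}\|\ll L_i^2X_{i+1}\le Y_{i+1}^{\theta-1}$. By
Lemma \ref{lemma:U}, we can write $\ux_j=s\ux_i+t\ux_{i+1}$ with
$s,t\in\bQ$, and $t\neq0$ since $j\neq i$. As $C_{i,k}$ is linear in
$\ux_k$ and $C_{i,i}=0$, we get $C_{i,j}=tC_{i,i+1}$. So the integral
point $C_{i,j}$ is a non-zero integer multiple of $A_i$, and
\[
 L(A_i)\le L(C_{i,j})
 =|\det(\ux_i^-,\ux_i^+,\ux_j^+-\xi\ux_j^-)|
 \ll\|\ux_i^-\wedge\ux_i^+\|\,L_j\ll X_iL_iL_j.
\]
The second estimate follows by \eqref{eq:basic}.
\end{proof}

\begin{proposition}
\label{prop:repeat}
We have $U_g=U_i$ for infinitely many pairs $g<i$ of consecutive
elements of $I$.
\end{proposition}

\begin{proof}
Assume the contrary, and let $g<i<j$ be large and consecutive in $I$,
so that $U_g\neq U_i\neq U_j$. We apply the second estimate of Lemma
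\ref{lemma:U} to the pair $(g,i)$ and the first one to $(i,j)$. In
view of \eqref{eq:H}, and since $g+1\le i$ and $i+1\le j$, we find
\[
 Y_i^{1+\theta}\ll H_gY_{i+1}^\theta\ll Y_i^\delta Y_{i+1}^\theta
 \et
 Y_i\ll H_j\ll Y_{i+1}^{-1}Y_{j+1}^\theta.
\]
As $\theta<1.356$, we have
$(1+\theta-\delta)/\theta=1/\theta+1/\theta^2>1.28$ and
$2.28/\theta>1.68$. So these inequalities give in turn
\[
 Y_{i+1}\gg Y_i^{1.28} \et Y_{j+1}\gg Y_i^{1.68}.
\]
Substituting into Lemma \ref{lemma:A}, we obtain
\begin{equation}
 \label{eq:small}
 Y_{j+1}^{\theta-1}L(A_i)
 \ll Y_i^{2.356}\,Y_{i+1}^{-1}\,Y_{j+1}^{-0.644}
 \ll Y_i^{-0.005},
\end{equation}
because $2.356-1.28-0.644\times1.68<-0.005$.

In particular the numbers $L(A_i)$, which are positive since
$\xi\notin\bQ$, tend to $0$ along $I$. Hence $L(A_j)<L(A_i)$ for
infinitely many consecutive $i<j$ in $I$. For these pairs, we have
$A_j\neq\pm A_i$, so the primitive points $A_i$ and $A_j$ are linearly
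independent, and
\[
 1\le|\det(A_i,A_j)|\le\|A_i\|L(A_j)+\|A_j\|L(A_i)
 \ll Y_{j+1}^{\theta-1}L(A_i).
\]
This contradicts \eqref{eq:small}.
\end{proof}

\section{Proof of the theorem}
\label{sec:proof}

By Lemma \ref{lemma:form}(i), the sequence $(U_i)_{i\in I}$ is not
eventually constant. Starting from a pair given by Proposition
\ref{prop:repeat} and moving along $I$ until the hyperplane changes,
we find arbitrarily large consecutive elements $g<i<j$ of $I$ with
\[
 U_g=U_i\neq U_j.
\]
By \eqref{eq:H} and the first estimate of Lemma \ref{lemma:U}, they
satisfy
\[
 H_i=H_g\ll Y_{g+1}^\delta\le Y_i^\delta\ll H_j^\delta
 \ll Y_{j+1}^{\delta^2}.
\]
Then \eqref{eq:growth} and the second estimate of Lemma \ref{lemma:U}
give
\[
 Y_{j+1}^{1+1/\theta}\ll Y_j^{1+\theta}\ll c\,H_iY_{j+1}^\theta
 \ll c\,Y_{j+1}^{\theta+\delta^2}.
\]
By \eqref{eq:theta}, we have
$\theta+\delta^2=\theta+1-\delta=1+1/\theta$. The powers of $Y_{j+1}$
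therefore cancel, and we are left with $c\gg1$. As explained in
\S\ref{sec:first}, this proves both assertions of the theorem. \qed

\end{document}
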